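\documentclass{amsart}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title[Determination of $GL(3)$ cusp forms]{Determination of $GL(3)$ cusp forms from the absolute values or the arguments of twisted central values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_1$ and $\pi_2$ be cusp forms on $GL(3)$ over $\mathbb{Q}$, of any levels. We prove that $\pi_1=\pi_2$ if
$$
|L(\tfrac12,\pi_1\otimes\chi)|\leq e^{\sqrt{\log\log q}}\,|L(\tfrac12,\pi_2\otimes\chi)|
$$
for all primitive characters $\chi\bmod q$ outside a set of small positive density. The same conclusion holds if the two central values have the same argument whenever both are non-zero.
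\end{abstract}

\maketitle

\section{Introduction}

Luo and Ramakrishnan \cite{LR} discovered that a holomorphic newform can be recovered from the central values of its twisted $L$-functions. In degree three, quadratic twists of self-dual forms were treated in \cite{CD} and \cite{KL}. For Hecke-Maass cusp forms $\pi_1,\pi_2$ for $SL(3,\mathbb{Z})$, not necessarily self-dual, Munshi and Sengupta \cite{MS} proved that $\pi_1=\pi_2$ if
$$
L(\tfrac12,\pi_1\otimes\chi)=L(\tfrac12,\pi_2\otimes\chi)
$$
for every primitive $\chi$. Their tool is a first moment over factorable moduli, as in Luo \cite{Luo}. First moments have since been computed over all moduli \cite{BL} and in degree four \cite{RY}. A comparison of first moments needs the central values as complex numbers. We show that in degree three either polar coordinate is enough. For the absolute value we need only a weak inequality, and we can discard a positive proportion of the characters.

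By a cusp form we mean a cuspidal automorphic representation of $GL(3,\mathbb{A}_{\mathbb{Q}})$ whose central character has finite order. The integer $N$ is a fixed multiple of the conductors of the forms under discussion. The characters $\chi$ are primitive, of conductor $q$ prime to $N$. Densities refer to the set of these characters, ordered by conductor.

\begin{theorem}
\label{mthm}
There is an absolute constant $c>0$ such that two cusp forms $\pi_1,\pi_2$ are equal as soon as one of the following holds.
\begin{enumerate}
\item[(i)] For a set of characters of upper density greater than $1-c$,
$$
|L(\tfrac12,\pi_1\otimes\chi)|\leq e^{\sqrt{\log\log q}}\,|L(\tfrac12,\pi_2\otimes\chi)|.
$$
\item[(ii)] For all but finitely many $\chi$, the product $L(\tfrac12,\pi_1\otimes\chi)\overline{L(\tfrac12,\pi_2\otimes\chi)}$ lies in a fixed closed sector with vertex $0$ and angle less than $\pi$.
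\end{enumerate}
\end{theorem}

\begin{remark}
No unproved hypothesis is used. For Hecke-Maass forms of full level the product in (ii) is real, so such a form is determined by one sign for each character. Some largeness condition is needed in (i), since a form and its dual give equal absolute values at all real characters.
\end{remark}

The two parts rest on the following propositions. Write $L_j=L(\frac12,\pi_j\otimes\chi)$.

\begin{proposition}
\label{prop1}
For $k\geq1$, $V\geq0$ and $\delta>0$ there is $c(k,V,\delta)>0$ with the following property. Let $\pi_1,\dots,\pi_k$ be distinct cusp forms and let $Q$ be sufficiently large. Let $\mathcal{Q}\subset(Q,2Q]$ be any set of moduli that carries a proportion at least $\delta$ of the characters with conductor in $(Q,2Q]$. Then
$$
|L_1|>e^{V\sqrt{\log\log q}}\,\bigl(1+|L_2|+\dots+|L_k|\bigr)
$$
for a proportion at least $c(k,V,\delta)$ of the characters with conductor in $\mathcal{Q}$.
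\end{proposition}

Thus in (i) a set of any positive upper density is enough, provided that membership in it depends only on the conductor.

\begin{proposition}
\label{prop2}
Let $\pi_1\neq\pi_2$ and $\eta>0$. For arbitrarily large $Q$ there are weights $w_\chi\geq0$, supported on $Q/2\leq q\leq3Q$, such that
$$
\Bigl|\sum_\chi w_\chi L_1\overline{L_2}\Bigr|<\eta\sum_\chi w_\chi|L_1L_2|.
$$
\end{proposition}

For Proposition~\ref{prop1} we use mollifiers that imitate Euler products, following Radziwi\l\l{} and Soundararajan \cite{RS}. Related results for two $GL(2)$ forms were obtained in \cite{BELP} under the generalized Riemann hypothesis. Proposition~\ref{prop2} concerns a moment of degree six. For two $GL(3)$ forms, Conrey, Kwan, Lin and Turnage-Butterbaugh treated this moment with an extra average along the critical line (see \cite[\S1]{Sha}). At the central point the closest works are \cite{CLMR}, \cite{LLL} and especially Sharma \cite{Sha}. As in \cite{Sha}, the asymptotic large sieve of \cite{CIS}, the functional equation and Luo's factorization of the modulus leave only the range where both Dirichlet polynomials have length near $Q$. In that range \cite{CLMR} and \cite{Sha} use that one of the degree three $L$-functions is a product. We show instead that the mean squares of the two polynomials are carried by nearly disjoint sets of characters. The mechanism is the one behind Harper's better than square-root cancellation \cite{H}.

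Theorem~\ref{mthm} follows quickly. If $\pi_1\neq\pi_2$, then by Proposition~\ref{prop1} the inequality in (i) fails on a set of lower density at least $c(2,1,1)$. We take $c=\min\{c(2,1,1),c(1,0,1)\}$. If (ii) holds with a sector of angle $2\beta<\pi$, then $|\sum w_\chi L_1\overline{L_2}|\geq\cos\beta\sum w_\chi|L_1L_2|$ for all non-negative weights supported on large conductors. By Proposition~\ref{prop2} this forces $\pi_1=\pi_2$.

\section{The set up}

Implied constants may depend on the forms, on $N$ and on the small number $\epsilon$, unless we say otherwise. For each of our distinct forms $\pi=\pi_j$ write
$$
L(s,\pi)=\sum_n\lambda(n)n^{-s}=\prod_p\prod_{i=1}^3(1-\alpha_i(p)p^{-s})^{-1}.
$$
Let $\rho_p$ be the maximum of $p^{-1/2}$ and of all the numbers $|\alpha_i(p)|p^{-1/2}$. By \cite{LRS} and \cite{MSp} we have $\rho_p\leq p^{-1/10}$. For $p\nmid N$ the map $\alpha\mapsto1/\bar\alpha$ permutes the $\alpha_i(p)$. So at most one of them lies outside the closed unit disc, and $|\alpha_i(p)|\leq|\lambda(p)|+2$.

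The function $L(s,\pi_i\times\tilde\pi_j)$ is entire except for a simple pole at $1$ when $i=j$. It has polynomial growth in vertical strips and no zero at $1$ (see \cite{Co}). Moreover $\sum_{n\leq x}|\lambda(n)|^2\ll x$. It follows that
\begin{equation}
\label{rho}
\sum_p\rho_p^2p^{-\epsilon}<\infty,\qquad\sum_p\rho_p^3<\infty,
\end{equation}
and that $\sum_p\lambda_i(p)\overline{\lambda_j(p)}p^{-1-s}\log p=\delta_{ij}/s+O(1)$ as $s\to0^+$. Karamata's theorem, applied to $|\lambda_i(p)+a\lambda_j(p)|^2$ with $a\in\mathbb{C}$, gives the first of the estimates
\begin{equation}
\label{mertens}
\begin{split}
\sum_{p\leq x}\frac{\lambda_i(p)\overline{\lambda_j(p)}\log p}{p}&=(\delta_{ij}+o(1))\log x,\\
\sum_{p\leq x}\frac{\lambda_i(p)\overline{\lambda_j(p)}}{p}&=\delta_{ij}\log\log x+O(1).
\end{split}
\end{equation}
The second follows by comparison with $\log L(1+1/\log x,\pi_i\times\tilde\pi_j)$.

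Fix the parity of $\chi$ and the class $q_0$ of $q$ modulo $N$. The functional equation reads
$$
L(\tfrac12-s,\pi\otimes\chi)=\varepsilon_\chi q^{3s}G(s)L(\tfrac12+s,\tilde\pi\otimes\bar\chi),\qquad
\varepsilon_\chi=c_\pi\chi(N_\pi)\frac{g(\chi)^3}{q^{3/2}}.
$$
Here $g(\chi)$ is the Gauss sum, $N_\pi$ is the conductor, and $c_\pi$ is a constant of modulus one. The function $G$ is holomorphic for $\re s>-1/10$, with $G(0)=1$ and $G(s)\ll(1+|s|)^{3\re s}$ in vertical strips.

Fix a smooth function $\Phi$ with $\Phi(v)=0$ for $v\geq1$ and $\Phi(v)+\Phi(-v)=1$. Put $w(s)=-\int\Phi'(v)e^{sv}\,dv$, which is even. For $3\leq z\leq Q$ define
$$
S(Y)=\frac1{2\pi i}\int_{(2)}L(\tfrac12+s,\pi\otimes\chi)Y^sw(s\log z)\frac{ds}s
=\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}\Phi\Bigl(\frac{\log(n/Y)}{\log z}\Bigr).
$$
Let $S'(Y)$ be the same integral with the extra factor $(q/Q)^{3s}\overline{G(\bar s)}$. Shifting the contour, and using $L=\varepsilon_\chi\bar L$ for the central value $L$, we get
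\begin{equation}
\label{afe}
L=S(Y)+\varepsilon_\chi\overline{S'(Q^3/Y)}=S'(Q^3/Y)+\varepsilon_\chi\overline{S(Y)}.
\end{equation}
We call $\sum_n\lambda(n)\chi(n)n^{-1/2}V(n,q)$ a \emph{smooth sum of length $Y$} if
$$
(n\partial_n)^i(q\partial_q)^jV(n,q)\ll_{i,j,A}Q^\epsilon(1+n/Y)^{-A}\qquad(q\asymp Q).
$$
For $1\leq Y\leq Q^2$, both $S(Y)$ and $S'(Y)$ are smooth sums of length $Yz$. The constant $1$ is also a smooth sum. A \emph{twist} is a sum $T=\sum_{a,b\leq Q}t_{a,b}\chi(a)\bar\chi(b)$, and we put $|T|_*=\sum|t_{a,b}|ab$.

Fix a smooth $\Psi$ with $1_{[1,2]}\leq\Psi\leq1_{[1/2,3]}$. Let $r\nmid N$ be a prime with $z<r\leq Q^{1/100}$. We write $\langle\cdot\rangle$ for the average, with weight $\Psi(q/Q)$, over the primitive characters of the given parity with $q\equiv q_0\bmod N$ and $r\,\|\,q$. The total weight is $\asymp Q^2/r$.

This family has the following model. Let $X(p)$ be independent random variables, where $X(p)=0$ with probability $\varpi_p$ and $X(p)$ is otherwise uniform on the unit circle. We take $\varpi_r=1$, $\varpi_p=0$ for $p\mid N$, and $1-\varpi_p=(1-p^{-1})(1-p^{-2})^{-2}$ for the other primes. Extend $X$ completely multiplicatively. Under the expectation $\E$, the character $\chi$ is replaced by $X$, and $q/Q$ by an independent variable with density proportional to $x\Psi(x)$.

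\section{Character sums}

For $(mn,q)=1$ we have
\begin{equation}
\label{orth}
\sumstar_{\chi\bmod q}\chi(m)\bar\chi(n)=\sum_{cd=q,\ d\mid m-n}\mu(c)\phi(d).
\end{equation}
In particular, for $m\neq n$,
\begin{equation}
\label{triv}
\sum_{q\leq3Q}\Bigl|\sumstar_{\chi\bmod q}\chi(m)\bar\chi(n)\Bigr|\ll Q|m-n|^\epsilon.
\end{equation}
We need a form of the asymptotic large sieve that is free of the Ramanujan conjecture. We begin with its major arc estimate.

\begin{lemma}
\label{major}
Let $1\leq c,g,H,K\leq Q^{O(1)}$ with $g$ square-free, and put $\rho(g)=\prod_{p\mid g}\rho_p$. Let $V$ be supported in $[1,2]$ with $V^{(j)}\ll_jQ^\epsilon$, and put
$$
\widehat\beta_{c,g}(x)=\sum_{(n,c)=1,\ g\mid n}\frac{\lambda(n)}{\sqrt n}V\Bigl(\frac nK\Bigr)e(nx).
$$
Then
$$
\sum_{d\leq H}\sum_{h\bmod d}\int_{|\theta|\leq H/(dK)}\Bigl|\widehat\beta_{c,g}\Bigl(\frac hd+\theta\Bigr)\Bigr|^2d\theta\ll Q^\epsilon\rho(g)^2\frac{H^2}K.
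$$
\end{lemma}

\begin{proof}
Put $D_h(s)=\sum\lambda(n)e(nh/d)n^{-1/2-s}$, summed over $(n,c)=1$, $g\mid n$. Write $n=n_0n_1$ with $n_0\mid(dg)^\infty$ and $(n_1,dg)=1$. As $g\mid n_0$, we have $\sum|\lambda(n_0)|n_0^{-1/2}\ll Q^\epsilon\rho(g)$. For fixed $n_0$, expand $e(n_0n_1h/d)$ in the characters $\xi(n_1)$ modulo $d_0=d/(d,n_0)$. This continues $D_h$ holomorphically to $\re s\geq0$. By Parseval, the squared modulus of the $n_1$-sum, summed over $h$, equals
$$
\frac d{\phi(d_0)}\sum_{\xi\bmod d_0}\Bigl|\sum_{(n_1,cdg)=1}\frac{\lambda(n_1)\xi(n_1)}{n_1^{1/2+s}}\Bigr|^2,
$$
where the series are understood by continuation. Changing the Euler factors at the primes dividing $cdgN$ costs $Q^\epsilon$. Hence, by Minkowski's inequality in $n_0$,
\begin{equation}
\label{dh}
\sum_{h\bmod d}|D_h(it)|^2\ll Q^\epsilon\rho(g)^2\sum_{d_1d_2=d}d_2\sumstar_{\xi\bmod d_1}|L(\tfrac12+it,\pi\otimes\xi)|^2.
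\end{equation}

By Mellin inversion and integration by parts in $y$, up to a negligible error,
$$
\widehat\beta_{c,g}\Bigl(\frac hd+\theta\Bigr)=\frac1{2\pi}\int V(y)e(K\theta y)\int_{|t|\leq Q^\epsilon H/d}D_h(it)(Ky)^{it}\,dt\,\frac{dy}y.
$$
Two applications of Plancherel's theorem bound the $\theta$-integral in the lemma by $Q^\epsilon K^{-1}\int_{|t|\leq Q^\epsilon H/d}|D_h(it)|^2dt$. For $D_1,T_0\geq1$, the approximate functional equation, which has length $(D_1T_0)^{3/2+\epsilon}$, and Gallagher's large sieve \cite{Ga} give the standard bound
$$
\sum_{d_1\leq D_1}\sumstar_{\xi\bmod d_1}\int_{-T_0}^{T_0}|L(\tfrac12+it,\pi\otimes\xi)|^2dt\ll(D_1T_0)^{2+\epsilon}.
$$
So the range $d_1\asymp D_1$, $d_2\asymp D_2$ in \eqref{dh} contributes $\ll Q^\epsilon\rho(g)^2K^{-1}D_2^2(H/D_2)^2$.
\end{proof}

\begin{lemma}
\label{transfer}
Let $S_1,S_2$ be smooth sums of length $Y\in[1,Q^2]$, attached to the same form or to different forms. For any twist $T$,
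$$
\langle S_1\overline{S_2}T\rangle=\E[S_1\overline{S_2}T]+O\bigl(|T|_*r^5Y^{1/2}Q^{-1+\epsilon}\bigr).
$$
\end{lemma}

\begin{proof}
We may take $T=\chi(a)\bar\chi(b)$. Use dyadic partitions of unity, and separate $q$ by Mellin inversion. This changes $\Psi$ into a function with the same support and with derivatives $\ll Q^\epsilon$. By symmetry we may suppose that the piece of $S_2$ is the longer one. It has coefficients $\beta_n=\lambda(n)n^{-1/2}V(n/K)$ with $1\ll K\ll YQ^\epsilon$. Detect the parity by $\frac12(1\pm\chi(-1))$, and absorb $\pm a$ into the first variable. We are left with
$$
\sum_{m,n}\alpha_m\bar\beta_n\sum_qu(q)\Psi\Bigl(\frac qQ\Bigr)\sumstar_{\chi\bmod q}\chi(m)\bar\chi(bn).
$$
Here $0<|m|\leq2aK$, $\|\alpha\|_2\ll Q^\epsilon$, and $u$ is an indicator function of period $N'=Nr^2$.

Consider first $m=bn$. If $\phi^\star(q)$ is the number of primitive characters, then $\sum\phi^\star(q)\xi(q)q^{-s}=L(s-1,\xi)/L(s,\xi)^2$. Removing the factor $r$ from $q$ and shifting to $\re s=1+\epsilon$, we get
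\begin{equation}
\label{count}
\sum_{(q,m)=1}u(q)\Psi\Bigl(\frac qQ\Bigr)\phi^\star(q)=c_{N,r}Q^2\prod_{p\mid m}(1-\varpi_p)\int x\Psi(x)\,dx+O(Q^{1+\epsilon}),
\end{equation}
with $c_{N,r}\asymp1/r$. So these terms give the expectation, with an admissible error.

For $m\neq bn$ use \eqref{orth}. Since $d\mid m-bn$, the condition $(d,mbn)=1$ is detected by $\sum_{g\mid(d,m,bn)}\mu(g)$. Also $\phi(d)=d\sum_{v\mid d}\mu(v)/v$. Put $f=[g,v]$, $g'=g/(g,b)$ and $R=4abK$. Writing $d=fl$ and $m-bn=flj$, we bound the off-diagonal by
\begin{equation}
\label{off}
\sum_{c,v,g\leq3Q}\mu^2(g)\frac Q{cv}\int_0^1|\kappa(-x)\,\widehat\alpha_{c,g}(x)\,\widehat\beta_{c,g'}(bx)|\,dx.
\end{equation}
Here $\widehat\alpha_{c,g}(x)$ is the sum of $\alpha_me(mx)$ over $(m,c)=1$, $g\mid m$, and
$$
\kappa(x)=\sum_{\substack{l\geq1,\ j\neq0\\ l|j|\leq R/f}}u(cfl)\frac{cfl}Q\Psi\Bigl(\frac{cfl}Q\Bigr)e(fljx).
$$
One of $l$ and $|j|$ is at most $\sqrt{R/f}$. Sum over the other variable, using classes modulo $N'$ and partial summation in the case of $l$. This gives
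$$
\kappa(x)\ll N'Q^\epsilon\sum_{n\leq\sqrt{R/f}}\min\Bigl(\frac R{fn},\frac1{\|nN'fx\|}\Bigr).
$$
If $|N'fx-h/d|\leq d^{-2}$ with $(h,d)=1$, the last sum is $\ll(R/(fd)+\sqrt R+d)\log(2dR)$ by Vinogradov's estimate \cite[Lemma 2.2]{Va}.

Let $\mathfrak{M}(H)$ be the set of $x\bmod1$ with $\|dx\|\leq H/R$ for some $1\leq d\leq H$. The sets $\mathfrak{M}(H)\setminus\mathfrak{M}(H/2)$, with $H\leq2\sqrt R$ running over $1,2,4,\dots$, cover the circle. For $x$ in one of them, Dirichlet's theorem gives a reduced fraction $h/d$ with $d\leq2R/H$ and $|dN'fx-h|\leq H/(2R)$. Then $dN'f>H/2$, and so
$$
\kappa(\pm x)\ll r^4Q^\epsilon R/H.
$$
The map $x\mapsto bx$ preserves measure and sends $\mathfrak{M}(H)$ into the arcs of Lemma~\ref{major}. By Cauchy's inequality, the integral in \eqref{off} is therefore
$$
\ll r^4Q^\epsilon RK^{-1/2}\rho(g')\|\widehat\alpha_{c,g}\|_2.
$$
The divisor bound and \eqref{rho} give $\sum_g\|\widehat\alpha_{c,g}\|_2^2\ll Q^\epsilon$ and $\sum_g\mu^2(g)\rho(g')^2\ll Q^\epsilon$. Hence \eqref{off} is $\ll abr^4Y^{1/2}Q^{1+\epsilon}$. Now divide by the total weight.
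\end{proof}

The next lemma is a version of the argument of \cite{Luo} and \cite{MS}.

\begin{lemma}
\label{root}
For $|u(q)|\leq1$, any twist $T$ and any complex numbers $\gamma_m$,
$$
\Bigl\langle u(q)\,\bar\varepsilon_\chi T\sum_{m\leq Y}\gamma_m\chi(m)\Bigr\rangle\ll|T|_*\|\gamma\|_2\Bigl(\frac{\sqrt{rY}}Q+r^{-1/4}\Bigr).
$$
\end{lemma}

\begin{proof}
Take $T=\chi(a)\bar\chi(b)$ with $r\nmid ab$, and detect the parity as before. Write $q=rs$ with $s\leq Q_2=3Q/r$, and correspondingly $\chi=\psi\xi$. Then $g(\bar\chi)=\bar\psi(s)\bar\xi(r)g(\bar\psi)g(\bar\xi)$. Put
$$
K(v)=r^{-2}\sumstar_{\psi\bmod r}g(\bar\psi)^3\psi(v).
$$
For $r\nmid v$ this equals $r^{-1}\sum_{x_1x_2x_3\equiv v}e((x_1+x_2+x_3)/r)+O(1/r)$, and it is bounded by Deligne's theorem. For $r\nmid tt'h$ we have
\begin{equation}
\label{corr}
\sum_{v\bmod r}K(tv)\overline{K(t'v)}e(hv/r)\ll r^{1/2};
\end{equation}
see \cite[Proposition 6.11]{Po} or \cite[\S7]{MS}.

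After summing over $\psi$ we must bound $r^{1/2}(rQ_2^2)^{-1}|\sum_m\gamma_mF(m)|$, where
$$
F(m)=\sum_{s\leq Q_2,\ r\nmid s}K(t_sm)f_s(m).
$$
Here $r\nmid t_s$, and $f_s$ is a combination of primitive characters modulo $s$ with bounded coefficients. Thus $f_s(m)=\sum_{(j,s)=1}c_{j/s}e(jm/s)$ with $\sum_j|c_{j/s}|^2\ll s$.

Smooth out $\sum_{m\leq Y}|F(m)|^2$, open the square, and apply Poisson summation and \eqref{corr}. With $\Delta(\theta)=Y(1+Y\|\theta\|)^{-2}$ we get the bound
$$
\sum_{j/s}|c_{j/s}|^2\sum_{j'/s'}\Bigl\{\Delta\Bigl(\frac js-\frac{j'}{s'}\Bigr)+r^{-1/2}\sum_{h\bmod r}\Delta\Bigl(\frac js-\frac{j'}{s'}-\frac hr\Bigr)\Bigr\}.
$$
The points $j'/s'$ are $Q_2^{-2}$-spaced, and the points $j'/s'+h/r$ are $(rQ_2^2)^{-1}$-spaced. So this is $\ll Q_2^2(Y+r^{1/2}Q_2^2)$. Cauchy's inequality completes the proof.
\end{proof}

\section{Random Euler products}

Put $L_p(s)=\prod_i(1-\alpha_i(p)X(p)p^{-1/2-s})^{-1}$, $E(s)=\prod_{p\leq z}L_p(s)$ and $E=E(0)$. Powers are defined through the series for the logarithms. Suppose that $F=\sum_{n\geq1}b_nX(p)^n$ with $b_1\ll\rho_p$ and $\sum_{n\geq2}|b_n|\ll\rho_p^2$. For $p\neq r$ we have $\varpi_p\leq\rho_p^2$, so Parseval's identity gives
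\begin{equation}
\label{local}
\E|e^F|^2=\exp\bigl(|b_1|^2+O(\rho_p^4)\bigr).
\end{equation}
The errors are summable by \eqref{rho}. For $p=r$ both sides are $1+o(1)$ as $z\to\infty$.

Write $E^{-1/2}=\sum b(n)X(n)$, so that $|b(n)|\leq d_3(n)n^{-1/10}\ll1$. For fixed $\ell\geq2$ define
$$
M=\sum_nb(n)\chi(n)\Phi\Bigl(\frac{\log n}{\log z}-\ell\Bigr).
$$
It has length $z^{\ell+1}$, and $|M|_*\ll z^{2\ell+2}$. Below, $\|\cdot\|_m$ is the $L^m$ norm in the model.

\begin{lemma}
\label{model}
Let $m\geq1$ and $Q=z^x$, and let $z$ be large in terms of $m$ and the forms. The following hold with constants depending only on $m$.
\begin{enumerate}
\item[(a)] $\|(E(s/\log z)/E)^{\pm1}\|_m\ll(2+|s|)^{O(1)}$ for $|\re s|\leq1$.
\item[(b)] $M=E^{-1/2}(1+\theta)$ with $\|\theta\|_m\ll e^{-\ell}$.
\item[(c)] $\|S(Y)/E\|_m+\|S'(Y)/E\|_m\ll x^{O(1)}$ for $1\leq Y\leq Q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
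By \eqref{local}, the logarithm of the $m$th moment in (a) is
$$
\frac{m^2}4\sum_{p\leq z}\frac{|\lambda(p)|^2}p\,|p^{-s/\log z}-1|^2+O(1).
$$
If $|s|\leq\sqrt{\log z}$, the error is in fact $o(1)$, because the factor at each fixed prime tends to $1$. Splitting the sum at $\log p=\log z/(2+|s|)$ and using the first estimate in \eqref{mertens}, we bound it by $O(\log(2+|s|))$. If $|s|>\sqrt{\log z}$, the whole expression is $O(\log\log z)=O(\log|s|)$. This proves (a).

We have $M=\frac1{2\pi i}\int_{(1)}E(s/\log z)^{-1/2}e^{\ell s}w(s)\,ds/s$. Moving to $\re s=-1$ and using (a) gives (b).

For (c), take the defining integrals on $\re s=1/\log Q$, where the random Dirichlet series and its Euler product converge in $L^2$. On this line $|Y^s|\leq e^2$, and $|G(s)|\leq2+|s|\log z$ for large $z$. By \eqref{local} and \eqref{mertens} we have $\|\prod_{p>z}L_p(s)\|_m\ll x^{O(1)}$. Now use independence, (a), and the rapid decay of $w$.
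\end{proof}

\section{The absolute values}

We prove Proposition~\ref{prop1}. Take $\ell=2$ and $Q=z^{1000J}$, where $J=J(\delta)$ is large. Let $\nu(q)$ be the number of primes $r\in[z^{100},z^J]$ with $r\,\|\,q$. Then $\nu(q)\ll J$. The computation leading to \eqref{count} shows that, for the weight $\Psi(q/Q)\phi^\star(q)$ on $(q,N)=1$, the function $\nu$ has mean and variance $\log(J/100)+o(1)$.

Give each character, of either parity and any class $q_0$, the weight $\Psi(q/Q)\nu(q)$. The resulting average is a convex combination of averages $\langle\cdot\rangle$. By Chebyshev's inequality, for large $J$ the conductors in $\mathcal{Q}$ carry a proportion at least $\delta/20$ of the total weight. Let $\mu$ be the probability measure obtained by restricting to them. Since $\nu\ll J$, it suffices to prove the required inequality on a set whose $\mu$-measure is bounded below in terms of $k,V,\delta$.

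We use \eqref{afe} with $Y=Q^{3/2}$. For twists with $|T|_*\leq z^{25}$, the error in Lemma~\ref{transfer} is then $o(1)$. By positivity and Lemma~\ref{model},
\begin{equation}
\label{second}
\int|L_1M_1^2|^2\,d\mu\leq C_\delta
\end{equation}
for large $Q$, where $C_\delta$ depends only on $\delta$.

Put $\sigma=\sqrt{\log\log z}$ and $y=z^{1/\sigma^6}$, and define
$$
P_j=\sum_{p\leq y}\frac{\lambda_j(p)\chi(p)}{\sqrt p},\qquad\mathbf{v}=\sigma^{-1}(\re P_1,\dots,\re P_k).
$$
Let $\gamma$ be the law of $k$ independent centred Gaussians of variance $1/2$. We claim that for each fixed polynomial $H$,
\begin{equation}
\label{first}
\int H(\mathbf{v})\,d\mu\to\int H\,d\gamma,\qquad\int L_1M_1^2H(\mathbf{v})\,d\mu\to\int H\,d\gamma.
\end{equation}
The twist $H(\mathbf{v})$ involves only $a,b\leq z^{o(1)}$, and $|H(\mathbf{v})|_*\leq z^{o(1)}$. Its off-diagonal terms are negligible by \eqref{triv}. For each $q$, its diagonal terms give the expectation obtained by making the $\chi(p)$ with $p\nmid q$ independent and uniform. This expectation is bounded. By \eqref{mertens} and the central limit theorem it tends to $\int H\,d\gamma$, uniformly for those $q$ with $\sum_{p\mid q}\rho_p^2\leq\sigma$. The last sum has bounded mean, so the first limit follows.

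For the second limit, write
$$
L_1M_1^2-1=(S_1M_1^2-1)+\varepsilon_\chi\overline{S_1'}M_1^2.
$$
The bracket is a Dirichlet polynomial supported on $z<n\leq Q^{3/2}z^7$, and the sum of the absolute values of its coefficients is $\ll Q^{3/4}z^7$. Its product with $H(\mathbf{v})$ has no diagonal terms, and so contributes $o(1)$ by \eqref{triv}. By Lemma~\ref{root} with $u=1_{\mathcal{Q}}$, the last term contributes $\ll z^{13}Q^\epsilon(Q^{-1/5}+z^{-25})=o(1)$. This proves \eqref{first}.

Next we show that, outside a set of $\mu$-measure $o(1)$,
\begin{equation}
\label{upper}
|L_j|\leq\sigma^{O(1)}e^{\re P_j},\qquad|M_1|^2\leq\sigma^{O(1)}e^{-\re P_1}.
\end{equation}
Let $\mathrm{ex}(t)=\sum_{n\leq\sigma^4}t^n/n!$, so that $|e^t-\mathrm{ex}(t)|\leq2^{-\sigma^4}e^{2|t|}$. The twists $\mathrm{ex}(\pm P_j)$ satisfy $|\cdot|_*\leq z^{o(1)}$, so Lemma~\ref{transfer} applies to them. In the model, each fixed moment of $e^{|P_j|}$, $E_j^{\pm1}$, $S_j$, $S_j'$ and $M_j$ is at most $e^{O(\sigma^2)}$. There we may therefore replace $\mathrm{ex}$ by the exponential function. By \eqref{local} and \eqref{mertens},
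$$
\|(E_je^{-P_j})^{\pm1}\|_4\ll(\log z/\log y)^{O(1)}=\sigma^{O(1)}.
$$
With Lemma~\ref{model} this gives
$$
\int\bigl(|L_j\,\mathrm{ex}(-P_j)|^2+|M_1^2\,\mathrm{ex}(P_1)|^2\bigr)\,d\mu\ll\sigma^{O(1)}.
$$
Also $\int|P_j|^2d\mu\ll\sigma^2$. So outside a set of measure $o(1)$ we have $|P_j|\leq\sigma^2$, and then $\mathrm{ex}(\pm P_j)=(1+o(1))e^{\pm P_j}$. Now \eqref{upper} follows from Chebyshev's inequality.

Let $\mathcal{A}=\{v_1>V+1,\ v_2<0,\dots,v_k<0\}$. By the first limit in \eqref{first}, $\mathbf{v}$ converges to $\gamma$ in law and in all moments. Hence
$$
\int|1_{\mathcal{A}}-H|^2(\mathbf{v})\,d\mu\to\int|1_{\mathcal{A}}-H|^2\,d\gamma.
$$
Polynomials are dense in $L^2(\gamma)$, so \eqref{second} and \eqref{first} give
$$
\int L_1M_1^2\,1_{\mathcal{A}}(\mathbf{v})\,d\mu\to\gamma(\mathcal{A}).
$$
The characters with $|L_1M_1^2|<1/2$ contribute at most $\gamma(\mathcal{A})/2+o(1)$. By Cauchy's inequality and \eqref{second}, those with $\mathbf{v}\in\mathcal{A}$ and $|L_1M_1^2|\geq1/2$ have measure at least $\gamma(\mathcal{A})^2/(4C_\delta)-o(1)$. When \eqref{upper} also holds, such a character satisfies
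$$
|L_1|\geq\sigma^{-O(1)}e^{(V+1)\sigma},\qquad|L_j|\leq\sigma^{O(1)}\quad(j\geq2).
$$
Since $\sigma=\sqrt{\log\log q}+o(1)$, this proves Proposition~\ref{prop1}.

\section{The mixed moment}

From now on $\pi_1\neq\pi_2$, the characters are even, and $q_0=1$. Fix $\ell\geq5$ and then $x_0\geq10^4\ell$, and let $z\to\infty$. Put
$$
Z=z^{10\ell},\qquad Q=z^x\quad\text{with }x_0\leq x\leq2x_0,
$$
and choose one prime $r\in[Z^5,2Z^5]$. All estimates are uniform in $x$. We write $\varepsilon_i$ for the root number attached to $\pi_i$. Note that $\varepsilon_1\bar\varepsilon_2$ is a constant multiple of $\chi(N_{\pi_1})\bar\chi(N_{\pi_2})$, and so is a twist.

\begin{lemma}
\label{diag}
There is $\varrho=\varrho(z,r)$, with $|\varrho|\asymp1$ uniformly in $\ell$, for which the following holds. Let $S_i$ be $S(Y_i)$ or $S'(Y_i)$ for the form $\pi_i$, where $Q^{1/2}\leq Y_i\leq Q^2Z^{-60}$. Let $T$ be a twist involving only primes $p\leq z$, with $|T|_*\ll Z$. Then
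$$
\langle S_1\overline{S_2}T\rangle=\varrho\,\E[E_1\overline{E_2}T]+o(1).
$$
\end{lemma}

\begin{proof}
The error in Lemma~\ref{transfer} is $O(Z^{-3})$. For the term $\chi(a)\bar\chi(b)$, the expectation is a double Mellin integral of
$$
\mathcal{Z}(s_1,s_2)=\sum_{am=bn}\frac{\lambda_1(m)\overline{\lambda_2(n)}}{m^{1/2+s_1}n^{1/2+s_2}}\prod_{p\mid am}(1-\varpi_p).
$$
Divide by $L(1+s_1+s_2,\pi_1\times\tilde\pi_2)$. For $\re s_i\geq-1/40$, the Euler factors of the quotient are $O(1)$ at $p\mid abNr$ and $1+O(\rho_p^2p^{-1/10})$ elsewhere. So $\mathcal{Z}$ is holomorphic there, and is $\ll Q^\epsilon(2+|s_1+s_2|)^{O(1)}$. Moving both contours from $\epsilon$ to $-1/40$ gives $\mathcal{Z}(0,0)+O(zQ^{-1/80+\epsilon})$. The error is admissible because $Q\geq Z^{1000}$. Finally $\mathcal{Z}(0,0)=\varrho\,\E[E_1\overline{E_2}X(a)\overline{X(b)}]$, where
$$
\varrho=\lim_{s\to0^+}\prod_{p>z}\E\bigl[L_{1,p}(s)\overline{L_{2,p}(s)}\bigr].
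$$
By \eqref{mertens} and partial summation, $|\varrho|\asymp1$.
\end{proof}

Put $U=M_1\overline{M_2}$, and let $T$ be $U^2$ or $|U|^2$. Then $|T|_*\ll z^{8\ell+8}\leq Z$. For each of the two forms define
\begin{gather*}
A=S(Q^{3/2}),\quad A'=S'(Q^{3/2}),\quad B=S(QZ^{60}),\quad B'=S'(Q^2Z^{-60}),\\
C=S(QZ^{-70}),\qquad D=B-C.
\end{gather*}
By \eqref{afe},
\begin{equation}
\label{four}
L_1\overline{L_2}=A_1\overline{A_2}+\varepsilon_1\bar\varepsilon_2\overline{A_1'}A_2'+\bar\varepsilon_2A_1A_2'+\varepsilon_1\overline{A_1'A_2}.
\end{equation}
Lemma~\ref{diag} evaluates the averages of the first two terms against $T$. By \eqref{afe} again, $A=B+\varepsilon_\chi\overline{(B'-A')}$ and $A'=B+\varepsilon_\chi\overline{(B'-A)}$. Hence
$$
\bar\varepsilon_2A_1A_2'=\bar\varepsilon_2B_1B_2+\varepsilon_1\bar\varepsilon_2\overline{(B_1'-A_1')}B_2+A_1\overline{(B_2'-A_2)}.
$$
The last two terms contribute $o(1)$, since the main terms from Lemma~\ref{diag} cancel. Next, $B_1B_2-D_1D_2=C_1B_2+D_1C_2$ is a Dirichlet polynomial of length $Q^2Z^{-10}z^2$, whose coefficients have $\ell^2$ norm $\ll Q^\epsilon$. By Lemma~\ref{root} it contributes $\ll Q^\epsilon Z(zZ^{-5/2}+Z^{-5/4})=o(1)$. The fourth term of \eqref{four} is the conjugate of the third with the forms interchanged. Putting
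$$
\mathfrak{R}=\langle|D_1D_2U^2|\rangle,
$$
we obtain
$$
\langle L_1\overline{L_2}T\rangle=\E\bigl[(\varrho E_1\overline{E_2}+\bar\varrho\,\varepsilon_1\bar\varepsilon_2\overline{E_1}E_2)T\bigr]+O(\mathfrak{R})+o(1).
$$

Let $\Theta=E_1\overline{E_2}/|E_1E_2|$. By Lemma~\ref{model}(b), up to $O(e^{-\ell})$ the expectation equals
$$
\varrho+\bar\varrho\,\E[\varepsilon_1\bar\varepsilon_2\Theta^{-2}]\quad\text{if }T=U^2,\qquad
\varrho\,\E[\Theta]+\bar\varrho\,\E[\varepsilon_1\bar\varepsilon_2\Theta^{-1}]\quad\text{if }T=|U|^2.
$$
These expectations are products of local factors of modulus at most one. The factor of $\Theta^m$ at a prime $p\leq z$, $p\nmid N$, is
$$
1-\frac{m^2|\lambda_1(p)-\lambda_2(p)|^2}{4p}+O(\rho_p^3).
$$
So they tend to zero by \eqref{rho} and \eqref{mertens}. We have proved the following.

\begin{lemma}
\label{mixed}
With implied constants independent of $\ell$ and $x_0$,
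\begin{align*}
\langle L_1\overline{L_2}U^2\rangle&=\varrho+O(e^{-\ell}+\mathfrak{R})+o(1),\\
\langle L_1\overline{L_2}|U|^2\rangle&=O(e^{-\ell}+\mathfrak{R})+o(1).
\end{align*}
\end{lemma}

\section{The remainder term}

\begin{lemma}
\label{rem}
Fix $\ell$ and $\eta>0$. If $x_0$ is sufficiently large, then
$$
\limsup_{z\to\infty}\frac1{x_0}\int_{x_0}^{2x_0}\mathfrak{R}\,dx\ll_\ell\eta.
$$
\end{lemma}

\begin{proof}
Put $a_i=D_iM_i^2$, so that $\mathfrak{R}=\langle|a_1a_2|\rangle$. We construct a twist that is close to $1$ on the $L^2$ mass of $a_1$ and close to $0$ on that of $a_2$.

\emph{The two masses.} We have
$$
D_i=\sum_n\frac{\lambda_i(n)\chi(n)}{\sqrt n}W\Bigl(\frac{\log n}{\log z}-x\Bigr),\qquad W(u)=\Phi(u-600\ell)-\Phi(u+700\ell).
$$
The function $W$ is smooth and compactly supported, and only $n\leq z^{3x_0}$ occur. Put
$$
F_i(\tau)=\prod_{z<p\leq z^{3x_0}}L_{i,p}(\mathrm{i}\tau/\log z),\qquad
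\E_{i,\tau}[\,\cdot\,]=\frac{\E[\,\cdot\,|F_i(\tau)|^2]}{\E|F_i(\tau)|^2}.
$$
By \eqref{local} and \eqref{mertens}, $\E|F_i(\tau)|^2\ll x_0$. The law of $X$ does not depend on $x$. In the model, restrict $n$ to integers with no prime factor above $z^{3x_0}$ and let $x$ run over $\mathbb{R}$. Plancherel's theorem gives
$$
\int_{x_0}^{2x_0}|D_i|^2dx\leq\frac1{2\pi}\int|E_i(\mathrm{i}\tau/\log z)F_i(\tau)\widehat W(\tau)|^2d\tau,
$$
where $\widehat W(\tau)=\int W(u)e^{\mathrm{i}\tau u}du$. Let $H$ be any function of the $X(p)$ with $p>z$. By independence and Lemma~\ref{model},
\begin{equation}
\label{mass}
\frac1{x_0}\int_{x_0}^{2x_0}\E|a_iH|^2dx\ll\int\omega(\tau)\,\E_{i,\tau}|H|^2\,d\tau.
\end{equation}
Here $\omega(\tau)=(2+|\tau|)^{O(1)}|\widehat W(\tau)|^2$ is integrable and depends only on $\ell$. The implied constant is independent of $x_0$ and $H$.

\emph{A Gaussian limit.} Let $n$ and $J$ be large integers. For $j\in\{J,J^2,\dots,J^n\}$ and $t\in e^{-j}\mathbb{Z}$ with $|t|\leq j$, put
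$$
v_{j,t}=\re\sum_{z<p\leq z^{e^j}}\frac{\lambda_1(p)\chi(p)}{p^{1/2+\mathrm{i}t/\log z}}.
$$
Let $\mathbf{v}$ be the vector of these finitely many sums, and suppose that $3x_0\geq e^{J^n}$. A real linear form in $\mathbf{v}$ has the shape $\re\sum c_pX(p)$ with $c_p\ll\rho_p$. By \eqref{local},
$$
\log\E_{i,\tau}\exp\Bigl(\re\sum c_pX(p)\Bigr)=\frac14\sum|c_p|^2+\re\sum\frac{c_p\overline{\lambda_i(p)}}{p^{1/2-\mathrm{i}\tau/\log z}}+o(1).
$$
This is bounded uniformly in $\tau$ and $z$. Its limit is found from the first estimate in \eqref{mertens} by partial summation. We conclude that under $\E_{i,\tau}$ the vector $\mathbf{v}$ converges, with all moments, to a Gaussian law $\gamma_{i,\tau}$. The means and covariances are
$$
\delta_{i1}\int_1^{e^j}\cos((t-\tau)u)\frac{du}u\qquad\text{and}\qquad\frac12\int_1^{e^{\min(j,j')}}\cos((t-t')u)\frac{du}u.
$$
These laws do not depend on $x_0$.

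\emph{Separating the laws.} Let $\Omega$ be the event that $v_{j,t}>j+\log j$ for some $(j,t)$. Under $\gamma_{2,\tau}$ each $v_{j,t}$ is centred with variance $j/2$. So
$$
\gamma_{2,\tau}(\Omega)\leq\sum_j3je^j\exp\Bigl(-\frac{(j+\log j)^2}j\Bigr)\leq\sum_j\frac3j\leq\frac6J.
$$
Now let $|\tau|\leq\sqrt J$, and for each $j$ choose a grid point $t_j$ with $|t_j-\tau|\leq e^{-j}$. Under $\gamma_{1,\tau}$ the variable $v_{j,t_j}$ has mean at least $j-1$ and variance $j/2$. Any two of these $n$ variables have correlation at most $J^{-1/2}$ in absolute value. As $J\to\infty$ their standardized versions become independent, while $(1+\log j)/\sqrt j\to0$. Hence, uniformly for $|\tau|\leq\sqrt J$,
$$
\gamma_{1,\tau}(\Omega^c)\leq2^{-n}+o_{J\to\infty}(1).
$$

Define the finite measures $\nu_i=\int\omega(\tau)\gamma_{i,\tau}\,d\tau$. Choose $n$, and then $J$, so that $\nu_1(\Omega^c)+\nu_2(\Omega)\leq\eta^2$. The means of $\gamma_{i,\tau}$ are bounded in $\tau$, so $\nu_1+\nu_2$ has finite exponential moments. Polynomials are therefore dense in $L^2(\nu_1+\nu_2)$. Approximating $1_\Omega$, we find a polynomial $H$ with
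$$
\int|1-H|^2d\nu_1+\int|H|^2d\nu_2\ll\eta^2.
$$

\emph{Return to the characters.} The polynomial $H$ does not depend on $x_0$. For $H_0\in\{1,H,1-H\}$, the twist $|M_i^2H_0(\mathbf{v})|^2$ has length and norm $|\cdot|_*$ at most $z^{O(1)}$, with an exponent independent of $x_0$. The $D_i$ are smooth sums of length $QZ^{61}$. So the error in Lemma~\ref{transfer} is $z^{O(1)}Q^{-1/2+\epsilon}$, which is $o(1)$ once $x_0$ is large. By \eqref{mass} and dominated convergence,
$$
\limsup_{z\to\infty}\frac1{x_0}\int_{x_0}^{2x_0}\langle|a_iH_0(\mathbf{v})|^2\rangle\,dx\ll\int|H_0|^2d\nu_i.
$$
Finally
$$
|a_1a_2|\leq|(1-H(\mathbf{v}))a_1|\,|a_2|+|a_1|\,|H(\mathbf{v})a_2|,
$$
and the lemma follows from Cauchy's inequality.
\end{proof}

\section{Conclusion}

Choose $\ell$ large. By Lemma~\ref{rem} there is an $x_0$ such that, for every large $z$, some $x\in[x_0,2x_0]$ has $\mathfrak{R}\leq e^{-\ell}$. For this $x$, Lemma~\ref{mixed} gives
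$$
\langle|L_1L_2||U|^2\rangle\geq|\langle L_1\overline{L_2}U^2\rangle|\gg1,\qquad
\langle L_1\overline{L_2}|U|^2\rangle\ll e^{-\ell},
$$
with constants independent of $\ell$. Proposition~\ref{prop2} follows on taking $w_\chi=\Psi(q/Q)|U|^2$ on our family. This completes the proof of Theorem~\ref{mthm}.

When the central values themselves are given, the degree of the second form need not be known.

\begin{corollary}
Let $\pi_1$ be a cusp form on $GL(3)$. Let $\pi_2$ be a cuspidal representation of $GL(n,\mathbb{A}_{\mathbb{Q}})$, $n\geq2$, with central character of finite order. If $L_1=L_2$ on a set of upper density greater than $1-c$, then $n=3$ and $\pi_1=\pi_2$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop1} with $k=1$, we have $L_1=L_2\neq0$ on a set of positive upper density. There the root numbers $L_i/\overline{L_i}$ agree. So on this set
$$
\vartheta(\chi)=(g(\chi)/\sqrt q)^{n-3}\chi(N_{\pi_2})\bar\chi(N_{\pi_1})
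$$
takes finitely many values. Suppose that $n\neq3$ and $m\neq0$. By Deligne's bound for hyper-Kloosterman sums, the mean of $\vartheta^m$ over the primitive characters modulo $q$ is $O_{m,n}(r^{-1/2})$ for any prime $r\,\|\,q$. Almost all $q$ have such a prime above any given bound. Hence $\vartheta$ is equidistributed on the circle, a contradiction. So $n=3$, and Theorem~\ref{mthm} applies.
\end{proof}

\begin{remark}
One would like an arbitrary set of positive density to suffice for the condition $|L_1|=|L_2|$. We have not proved this. It would imply that two distinct forms have a common central zero for only a density zero set of twists. We also obtain no exceptional set of positive density in part (ii), and the method does not reach degree four, where the approximate functional equation already has length $Q^2$.
\end{remark}

\end{document}
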